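\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\exP}{\mathrm{ex}_{\Pi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Generalised quadrangles and the Mubayi--Terry multigraph problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mubayi--Terry problem asks for the largest product of edge multiplicities in an $n$-vertex multigraph whose $s$-sets each span at most $q$ edges. Put $a=\lfloor q/\binom s2\rfloor$. We solve the problem exactly for an infinite family of pairs $(s,q)$ with $s$ of order $a$. In these cases every extremal multigraph is a blow-up of a generalised quadrangle of order $(t,t^2)$. For every integer $t\ge2$ we give pairs $(s,q)$ and an explicit number which is the answer if and only if such a quadrangle exists. A complete solution of the Mubayi--Terry problem would therefore decide whether these quadrangles exist when $t$ is not a prime power. It would also decide in which dimensions the absolute bound for equiangular lines is attained. When $a\to\infty$ and $s/a\to\infty$, we determine the extremal density for all $q$ up to an error $o(1/a)$.
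\end{abstract}
\maketitle

\section{Introduction}
Erd\H os~\cite{Erdos} asked how many edges a graph can have if no $s$ of its vertices span more than $q$ edges. Bondy and Tuza~\cite{BT} and F\"uredi and K\"undgen~\cite{FK} took up the question for weighted graphs and multigraphs. Mubayi and Terry~\cite{MT1,MT2} then found that, in order to count such multigraphs, one must maximise the product of the multiplicities rather than their sum.

\begin{definition}
A multigraph $G=(V,w)$, with $w:\binom V2\to\Z_{\ge0}$, is an \emph{$(s,q)$-graph} if the multiplicities inside each $s$-set sum to at most $q$. Let $P(G)$ be the product of all its multiplicities, and let $\exP(n,s,q)$ be the maximum of $P(G)$ over $(s,q)$-graphs on $n$ vertices. The sequence $\exP(n,s,q)^{1/\binom n2}$ is nonincreasing, and its limit is denoted by $\exP(s,q)$.
\end{definition}

The \emph{Mubayi--Terry problem} is to determine these quantities. For $q>\binom s2$, the number of $(s,q-\binom s2)$-graphs on $n$ labelled vertices is $\exP(s,q)^{\binom n2+o(n^2)}$, by~\cite{MT1}.

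Mubayi and Terry treated the values of $q$ near a multiple of $\binom s2$, and the pair $(4,15)$. Day, Falgas-Ravry and Treglown~\cite{DFT} solved the cases $(4,6a+3)$, introduced a family of generalised Tur\'an multigraphs, and conjectured that these are extremal for many pairs. They named the determination of $\exP(s,q)$ for all $(s,q)$ as the eventual goal. After work of Falgas-Ravry~\cite{FR}, their conjecture was proved asymptotically, for $q$ large in terms of $s$, by Falgas-Ravry, Mond, Sarkar and Souza~\cite{FMSS}. The latter paper also treats a range of $q$ just above $2\binom s2$, in part of which blow-ups of the Petersen graph are optimal. Its authors suggest that the general problem may be intractable.

We show that the general problem contains well-known open problems of finite geometry. For instance, let $a$ be large, let $s$ be a multiple of $1519$ nearest to $6727a/15$, and let $q=a\binom s2+s^2/14+5s/2$. A special case of our main theorem says that
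\[
\exP(s,q)=\bigl((a-5)\,a^{1296}(a+1)^{222}\bigr)^{1/1519}
\]
if and only if there is a generalised quadrangle of order $(6,36)$. Where the corresponding geometry is known to exist, the theorem determines $\exP(n,s,q)$ and the extremal multigraphs for all large $n$. These phenomena occur when $s$ has the same order as the average multiplicity. When $s$ is much larger than that, we give an asymptotic formula valid for every $q$.

\section{Definitions and notation}
Given $q\ge\binom s2$, write $q=(a+\rho)\binom s2$ with $a\in\mathbb N$ and $0\le\rho<1$. Only multigraphs with $P(G)>0$ need be considered. The \emph{excess} of a pair is $b(uv)=w(uv)-a$, so that $-a<b(uv)\le q$. We set $b(uu)=0$. For $j>-a$ define
\[
F(j)=\frac{\log(1+j/a)}{\log(1+1/a)},\qquad \psi(j)=j-F(j).
\]
The function $F$ is increasing and concave, with $F(0)=0$ and $F(1)=1$. Hence $\psi$ is convex and is nonnegative at integers. For fixed $j$,
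\begin{equation}\label{eq:psi}
2a\psi(j)\to j(j-1)\qquad\text{as }a\to\infty .
\end{equation}

We write $b(U)$ for the total excess inside a set $U$, and $b(z,U)$ for the total excess between a vertex $z$ and $U$. Similarly $F(z,U)=\sum_{u\in U}F(b(zu))$ and $F(z)=F(z,V)$. Let $F(G)$ be the sum of $F(b(uv))$ over all pairs, so that $P(G)=a^{\binom n2}(1+1/a)^{F(G)}$. The symbols $\E b$, $\E F(b)$ and $\E\psi(b)$ denote averages over two independent uniform vertices.

Define $\Phi=\Phi(s,q)$ by $\exP(s,q)=a(1+1/a)^{\Phi}$. Averaging over $s$-sets and using $F(j)\le j$ gives $0\le\Phi\le\rho$. The upper bound is the integral AM--GM bound
\[
\exP(s,q)\le\Pi^*(s,q):=a^{1-\rho}(a+1)^{\rho}.
\]
As $a\to\infty$ we have
\begin{equation}\label{eq:convert}
\Pi^*(s,q)-\exP(s,q)=(1+o(1))(\rho-\Phi).
\end{equation}

A \emph{blow-up} of a symmetric matrix $A$ is obtained by giving each vertex $u$ a label $i(u)$ and each pair $uv$ the weight $A_{i(u)i(v)}$. The matrices $I$ and $J$ are the identity and the all-ones matrix. Finally, for $\theta\in(0,1)$ we put
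\[
\sigma=\theta(1-\theta),\qquad\beta=1-2\theta,\qquad\kappa=\sigma\beta .
\]

\section{A lower bound construction and statements of results}
\subsection{The construction}
\begin{construction}\label{con}
Let $\Gamma$ be a $k$-regular graph on $N$ vertices whose second largest eigenvalue is at most $d$, where $d\in\mathbb N$. Let $B$ be its adjacency matrix minus $dI$. For $a>d$, a \emph{blow-up of $\Gamma$} is a blow-up of $aJ+B$. Thus multiplicities are $a-d$ inside a part, $a+1$ between adjacent parts, and $a$ elsewhere. Let $\Pi_\Gamma(a,n)$ be the largest product of such a multigraph on $n$ vertices.
\end{construction}

The Petersen construction of~\cite{FMSS} is of this kind. With $\theta=(k-d)/N$, the matrix $\theta J-B$ is positive semidefinite. So a $j$-set with $y_i$ vertices in part $i$ has excess
\begin{equation}\label{eq:Sigma}
\tfrac12\bigl(y^{\mathsf T}By+dj\bigr)\le\Sigma(j):=\tfrac12(\theta j^2+dj),
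\end{equation}
with equality if all the $y_i$ are equal.

\begin{definition}
Positive integers $(N,k,d)$ form a \emph{Krein triple} if $\theta=(k-d)/N$ lies in $(0,\frac12)$ and
\begin{equation}\label{eq:krein}
d(d+1)(d-1+3\theta)=N\theta(1-\theta)(1-2\theta).
\end{equation}
A graph $\Gamma$ as in Construction~\ref{con} with these parameters is \emph{Krein-tight}.
\end{definition}

Lemma~\ref{lem:rows} will show that Krein-tight graphs are strongly regular. Equation~\eqref{eq:krein} is then the case of equality in one of the Krein conditions; see~\cite{BVM,CGS}.

\subsection{Our results}
\begin{theorem}\label{thm:main}
Let $(N,k,d)$ be a Krein triple, and put $\tau=2(d-1+3\theta)^2/\kappa$. There are $\varepsilon>0$ and $a_0$ with the following property. Let $a\ge a_0$, let $s$ be a multiple of $N$ with $|s/a-\tau|\le\varepsilon$, and set
\[
q=a\binom s2+\lfloor\Sigma(s)\rfloor,\qquad
\gamma=\bigl((a-d)\,a^{N-k-1}(a+1)^{k}\bigr)^{1/N}.
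\]
\begin{enumerate}[(i)]
\item Suppose that a Krein-tight graph with parameters $(N,k,d)$ exists. Then for all large $n$,
\[
\exP(n,s,q)=\max_\Gamma\Pi_\Gamma(a,n),
\]
where $\Gamma$ ranges over all such graphs, and every extremal multigraph is a blow-up of one of them. In particular $\exP(s,q)=\gamma$.
\item If no such graph exists, then $\exP(s,q)\le\gamma-\varepsilon/a$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
In each case below, with $a,s,q,\gamma$ as in Theorem~\ref{thm:main}, we have $\exP(s,q)=\gamma$ if and only if the stated object exists.
\begin{enumerate}[(a)]
\item For $t\ge2$ and $(N,k,d)=\bigl((t+1)(t^3+1),\,t(t^2+1),\,t-1\bigr)$: a generalised quadrangle of order $(t,t^2)$.
\item For $d\ge1$, $N=d^2(d+3)^2$ and $k=d(d^2+3d+1)$: a triangle-free strongly regular graph of order $N$ and degree $k$.
\item For $d\ge1$, $N=(2d+1)^2(2d^2+2d-1)$ and $k=2d^3(2d+3)$: a set of $\binom{D+1}2$ equiangular lines in $\mathbb R^D$, where $D=(2d+1)^2-2$.
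\end{enumerate}
\end{corollary}

Quadrangles of order $(t,t^2)$ exist for every prime power $t$, and none is known for any other $t\ge 2$; see~\cite{PT}. So (a) supplies infinitely many exact solutions, whose extremal multigraphs have unboundedly many parts. In (b) and (c) examples are known only for $d=1,2$: the Clebsch and Higman--Sims graphs, and the systems of $28$ lines in $\mathbb R^7$ and $276$ lines in $\mathbb R^{23}$. The dimensions in (c) are the only ones above $3$ in which the absolute bound $\binom{D+1}2$ can be attained~\cite{BVM}. By the counting theorem of Mubayi and Terry, the asymptotic enumeration of $(s,q)$-graphs would also settle all these existence problems.

Our second theorem applies to general $q$. It shows that the AM--GM bound becomes sharp to second order once $s/a\to\infty$, and that this growth condition is needed.

\begin{theorem}\label{thm:asym}
Consider a sequence of pairs $(s,q)$ with $a\to\infty$.
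\begin{enumerate}[(i)]
\item If $s/a\to\infty$, then
\[
\exP(s,q)=\Pi^*(s,q)-o(1/a)=a+\rho-\frac{\rho(1-\rho)+o(1)}{2a}.
\]
\item If $s/a\to\tau\in(0,\infty)$ and $\rho\to\theta\in(0,1)$, then
\[
\liminf\, a\bigl(\Pi^*(s,q)-\exP(s,q)\bigr)\ge\theta/\tau .
\]
If $\theta<\frac12$, then the limit inferior is also at least $\sqrt{2\kappa/\tau}+\beta/\tau$.
\end{enumerate}
\end{theorem}

The last bound is attained in the situation of Theorem~\ref{thm:main}(i).

\section{Overview of our methodology}
When $s\sim\tau a$, two losses against the AM--GM bound have the same order. One comes from multiplicities other than $a$ and $a+1$. The other comes from $s$-sets that are heavier than average. In Section~\ref{sec:limit} we show that near-extremal multigraphs converge to weighted systems of vectors with inner products in $\theta+\Z$. In the limit the two losses become $W/2$ and $c/\tau$, for two parameters $W$ and $c$ of the system.

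Section~\ref{sec:prelim} gives a sharp inequality between $W$ and $c$. For regular graphs, inequalities of this kind were obtained by Balla~\cite{Balla}, Ihringer~\cite{Ihringer}, and R\"aty, Sudakov and Tomon~\cite{RST}. We also use the Schur product theorem, but must allow arbitrary masses, lengths and integer entries.

Section~\ref{sec:exact} makes the result exact. Stepping down from $s$-sets to smaller sets, and deleting vertices of low product-degree, are ideas from~\cite{DFT}. Here we must step down to sets of bounded size while $s\to\infty$, and integrality lets us do this with no accumulated error. Section~\ref{sec:large} contains the construction for Theorem~\ref{thm:asym}(i).

\section{Preliminary results}\label{sec:prelim}
\begin{definition}
A \emph{$\theta$-configuration} is a finite or countable family of distinct vectors $v_i$ in a real Hilbert space, with masses $x_i>0$ summing to $1$, such that
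\[
c:=\sum_ix_i|v_i|^2<\infty,\qquad \sum_ix_iv_i=0,\qquad B_{ij}:=\theta-\langle v_i,v_j\rangle\in\Z\quad\text{for all }i,j.
\]
Its \emph{cost} is $W=\sum_{i,j}x_ix_jB_{ij}(B_{ij}-1)$.
\end{definition}

For $\Gamma$ as in Construction~\ref{con}, the vectors with Gram matrix $\theta J-B$ and masses $1/N$ form a $\theta$-configuration. It has $c=d+\theta$ and $W=d(d+1)/N$.

\begin{proposition}\label{prop:krein}
If $0<\theta<\frac12$, then every $\theta$-configuration satisfies $(c-\beta)W\ge\kappa$. If equality holds and $c>1$, then the configuration comes from a graph as above. In that case every $\xi$ in the span of the $v_i$ satisfies
\begin{equation}\label{eq:frame}
\sum_ix_i\langle\xi,v_i\rangle v_i=\frac{\sigma+W}{c}\,\xi .
\end{equation}
\end{proposition}

\begin{proof}
Put $g_{ij}=\langle v_i,v_j\rangle$, $Q_{ij}=B_{ij}(B_{ij}-1)\ge0$ and $p_i=\sum_jx_jQ_{ij}$. Then $g_{ij}^2=\sigma-\beta g_{ij}+Q_{ij}$. Consequently $\nu_i:=\sum_jx_jg_{ij}^2$ equals $\sigma+p_i$, and has mean $\nu:=\sigma+W$.

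For finitely supported $f$, expanding $|\sum_ix_if_i\,v_i\otimes v_i|^2\ge0$ gives
\begin{equation}\label{eq:schur}
\beta\Bigl|\sum_ix_if_iv_i\Bigr|^2+\frac12\sum_{i,l}x_ix_lQ_{il}(f_i-f_l)^2\le\sigma\Bigl(\sum_ix_if_i\Bigr)^2+\sum_ix_ip_if_i^2 .
\end{equation}
By truncation and Fatou's lemma this holds whenever $\sum_ix_if_i^2<\infty$.

For each $j$ take $f_i=g_{ij}/\nu_i$, and let $u_j=\sum_ix_ig_{ij}v_i/\nu_i$. Since $\sum_jx_j\langle u_j,v_j\rangle=1$, the Cauchy--Schwarz inequality gives $\sum_jx_j|u_j|^2\ge1/c$. Since $\sum_ix_ig_{ij}=0$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_jx_j\Bigl(\sum_i\frac{x_ig_{ij}}{\nu_i}\Bigr)^2
=\sum_jx_j\Bigl(\sum_ix_i\Bigl(\frac1{\nu_i}-\frac1\nu\Bigr)g_{ij}\Bigr)^2
\le\sum_ix_i\Bigl(\frac1{\nu_i}-\frac1\nu\Bigr)^2\nu_i=\sum_i\frac{x_i}{\nu_i}-\frac1\nu .
\end{equation}
Averaging \eqref{eq:schur} over $j$ with weights $x_j$, we obtain
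\[
\frac\beta c\le\sigma\Bigl(\sum_i\frac{x_i}{\nu_i}-\frac1\nu\Bigr)+\sum_i\frac{x_ip_i}{\nu_i}=1-\frac\sigma\nu=\frac W{\sigma+W}.
\]
This rearranges to $(c-\beta)W\ge\kappa$.

Suppose that equality holds and $c>1$. Equality in \eqref{eq:jensen} means that $(1/\nu_i-1/\nu)v_i$ does not depend on $i$. If this vector were nonzero, all the $v_i$ would be parallel and $\nu=c^2$. Together with $cW=\beta\nu$, this would give $c^2-\beta c-\sigma=0$, that is, $c=1-\theta$. So the vector is zero, and $\nu_i=\nu$ for all $i$.

Equality in Cauchy--Schwarz gives $u_j=v_j/c$. This proves \eqref{eq:frame}, and taking the inner product with $v_j$ gives $|v_j|^2=c$. Thus $B_{jj}=-d$, where $d=c-\theta$ is a positive integer. Finally, the second term of \eqref{eq:schur} vanishes for every $j$. Hence $Q_{il}>0$ forces $v_i=v_l$, and $B_{il}\in\{0,1\}$ for $i\neq l$. Now $W=p_i=x_id(d+1)$, so all the masses are equal. Therefore $B+dI$ is the adjacency matrix of a finite graph. It is regular, with second eigenvalue at most $d$, because $\theta J-B$ is positive semidefinite and annihilates $\one$.
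\end{proof}

\begin{lemma}\label{lem:rows}
Let $\Gamma$ be Krein-tight.
\begin{enumerate}[(i)]
\item $\Gamma$ is strongly regular, with eigenvalues $k$, $d$ and $d-d(d+1)/\beta$.
\item Let $\mathbf b\in\Z^N$ be such that $\theta\one-\mathbf b$ lies in the column space of $\theta J-B$. Then either $\mathbf b$ is a row of $B$, or $\sum_ib_i(b_i-1)\ge d(d+1)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:krein}, the configuration of $\Gamma$ attains equality in Proposition~\ref{prop:krein}. So \eqref{eq:frame} holds, and the only nonzero eigenvalue of $\theta J-B$ is $N(\sigma+W)/c=d(d+1)/\beta$. This proves (i).

For (ii), write $\theta-b_i=\langle\xi,v_i\rangle$ with $\xi$ in the span of the $v_i$. The $b_i$ have mean $\theta$, so a direct expansion gives
\begin{equation}\label{eq:cube}
\frac1N\sum_i\langle\xi,v_i\rangle^3=-\kappa+\frac1N\sum_ib_i(b_i-1)(3\theta-1-b_i).
\end{equation}
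When $\xi=v_j$ the right side is $0$, by \eqref{eq:krein}. Summing over $j$ gives $|\sum_iv_i^{\otimes3}|^2=0$. Hence \eqref{eq:cube} vanishes for every $\xi$.

Suppose that $W':=\frac1N\sum_ib_i(b_i-1)\le W$. By \eqref{eq:frame} we have $(\sigma+W)|\xi|^2/c=\sigma+W'$, so $|\xi|^2\le c$. Thus $b_i\ge\theta-c=-d$, with equality only if $\xi=v_i$. Now \eqref{eq:cube} yields
\[
\kappa\le(d-1+3\theta)W'\le(d-1+3\theta)W=\kappa .
\]
Equality forces $b_i=-d$ for some $i$. Then $\xi=v_i$, and $\mathbf b$ is a row of $B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}, assuming Theorem~\ref{thm:main}]
The three families satisfy \eqref{eq:krein}, with $\theta=1/(t+1)$, $1/(d+3)$ and $d/(2d+1)$ respectively. By Lemma~\ref{lem:rows}(i), the Krein-tight graphs are the strongly regular graphs with the given order and degree whose other eigenvalues are $d$ and, respectively, $-t^2-1$, $-d(d+2)$ and $-d^2(2d+3)$.

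In (a) these are the parameters of the collinearity graph of a generalised quadrangle of order $(t,t^2)$. Cameron, Goethals and Seidel~\cite{CGS} proved that every strongly regular graph with these parameters is such a collinearity graph. In (b) the eigenvalues say that adjacent vertices have no common neighbour. In (c), the existence of this strongly regular graph is known to be equivalent to that of the stated system of lines; see~\cite[Corollary 5.6]{Waldron}.
\end{proof}

\section{Passing to the limit}\label{sec:limit}
We use the following form of graphon compactness~\cite[Theorems 1.3 and 1.5]{ADW}. Take a sequence of $\Z$-weighted complete graphs in which the weight $b$ of a random pair is tight. Then along a subsequence there are measure-preserving maps $\varphi:[0,1]\to V$ and symmetric measurable functions $p_j:[0,1]^2\to[0,1]$, with $\sum_{j\in\Z}p_j=1$, such that:
\begin{itemize}
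\item for each $j$, the indicator of $\{b(\varphi(x)\varphi(y))=j\}$ tends to $p_j$ in the cut norm;
\item the weights among any fixed number of random vertices converge in distribution to the \emph{limit model}. In this model we choose independent uniform points of $[0,1]$, and then independently give each pair $x,y$ the weight $j$ with probability $p_j(x,y)$.
\end{itemize}

\begin{proposition}\label{prop:limit}
Let $a\to\infty$, $s/a\to\tau\in(0,\infty)$ and $\rho\to\theta\in(0,1)$. Let $G$ be a corresponding sequence of $(s,q)$-graphs on $n\ge as^4q$ vertices with
\[
\E F(b)\ge\rho-\frac{\Delta+o(1)}a,
\]
where $\Delta$ is a constant. Then there is a $\theta$-configuration with $W/2+c/\tau\le\Delta$. If it is finite, then along a subsequence $V(G)$ has a partition into sets $V_i$ of sizes $(x_i+o(1))n$ such that all but $o(n^2)$ pairs $uv$, with $u\in V_i$ and $v\in V_j$, satisfy $b(uv)=B_{ij}$.
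\end{proposition}

\begin{proof}
In all the random tuples below, two given entries coincide with probability $O(1/n)$. By our bound on $n$, every such $s$-tuple has expected excess at most $\rho\binom s2+o(1)$. Taking independent uniform entries gives $\E b\le\rho+o(s^{-2})$. Hence $\E b\to\theta$ and $a\E\psi(b)\le\Delta+o(1)$. By \eqref{eq:psi} and the convexity of $\psi$, for fixed $R\geq 2$,
\[
\limsup\E\bigl[|b|\,1_{|b|\ge R}\bigr]\le\frac{2\Delta}{R-1}.
\]
So the excesses are uniformly integrable, and we may pass to a limit as above.

Fix $m$, and let $Z$ be a random $m$-tuple such that a uniformly chosen entry of $Z$ is uniform on $V$. Form an $s$-tuple from $\lfloor s/m\rfloor$ independent copies of $Z$ and further independent uniform vertices. Its expected excess is $\binom s2\E b+\lfloor s/m\rfloor\bigl(\E b(Z)-\binom m2\E b\bigr)$. Since $\E b=\E F(b)+\E\psi(b)$, we deduce that
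\begin{equation}\label{eq:cell}
\E b(Z)-\binom m2\E b\le\frac{m\tau}2\bigl(\Delta-a\E\psi(b)\bigr)+o(1).
\end{equation}

\smallskip\noindent\textbf{Step 1: the limit is deterministic.}
Choose independent uniform vertices $u_1,u_1',\dots,u_m,u_m'$, and put
\[
D_{ij}=b(u_iu_j)+b(u_i'u_j')-b(u_iu_j')-b(u_i'u_j).
\]
A sign vector $\epsilon\in\{\pm1\}^m$ splits these vertices into two $m$-tuples, the first of which contains $u_i$ if $\epsilon_i=1$ and $u_i'$ otherwise. The mean of their two excesses is $X+\frac14\sum_{i<j}\epsilon_i\epsilon_jD_{ij}$, where $X$ does not depend on $\epsilon$ and $\E X=\binom m2\E b$. Choose $\epsilon$ to maximise this mean, and let $Z$ be one of the two tuples, chosen by a fair coin. By \eqref{eq:cell} and uniform integrability, in the limit model we have
\begin{equation}\label{eq:signs}
\E\max_\epsilon\sum_{i<j}\epsilon_i\epsilon_jD_{ij}\le2\tau\Delta m\qquad\text{for every }m.
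\end{equation}

On the other hand, choosing the signs one at a time achieves $\sum_j|\sum_{i<j}\epsilon_iD_{ij}|$. Condition on the $2m$ points and on all weights among the first $j-1$ pairs of points. Then $\epsilon_1,\dots,\epsilon_{j-1}$ are determined, and the $D_{ij}$ with $i<j$ are independent. Let $D'_{ij}$ be conditionally independent copies of them. The differences $D_{ij}-D'_{ij}$ are symmetric, so the Khintchine and Cauchy--Schwarz inequalities give
\[
2\E\Bigl|\sum_{i<j}\epsilon_iD_{ij}\Bigr|\ge\E\Bigl|\sum_{i<j}\epsilon_i(D_{ij}-D'_{ij})\Bigr|\ge\sqrt{\tfrac{j-1}2}\;\E|D_{12}-D'_{12}| .
\]
The sum over $j$ has order $m^{3/2}\,\E|D_{12}-D_{12}'|$. So \eqref{eq:signs} forces $D_{12}=D'_{12}$ almost surely. As $D_{12}$ is a signed sum of four conditionally independent weights, each weight is determined by its two points.

Thus $p_j$ is the indicator of $\{B=j\}$ for a symmetric function $B:[0,1]^2\to\Z$. Cut norm convergence implies weak convergence, and we may test against $p_j$ itself. It follows that $b(\varphi(x)\varphi(y))\to B(x,y)$ in measure, and hence in $L^1$. So $\int B=\theta$. By \eqref{eq:psi} and Fatou's lemma,
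\begin{equation}\label{eq:fatou}
W:=\int B(B-1)\le\liminf 2a\E\psi(b).
\end{equation}

\smallskip\noindent\textbf{Step 2: the kernel $g=\theta-B$ is positive semidefinite and has small trace.}
Sampling $s$ points independently from a bounded probability density $f$ shows that $\langle f,gf\rangle\ge0$. Equality holds for $f=1$. Perturbing $f=1$ by small bounded functions of mean zero shows that $g1=0$ and that $g$ is positive semidefinite. It is a Hilbert--Schmidt kernel by \eqref{eq:fatou}.

Divide $[0,1]$ into $m$ equal intervals $I_i$, and let $e_i=\sqrt m\,1_{I_i}$. Let $Z$ consist of the images under $\varphi$ of one independent uniform point from each $I_i$. The left side of \eqref{eq:cell} then tends to $\frac m2\sum_i\langle e_i,ge_i\rangle$. Therefore $\sum_i\langle e_i,ge_i\rangle\le\tau(\Delta-W/2)$. As $m\to\infty$, the projections onto the span of the $e_i$ tend strongly to the identity. Fatou's lemma now gives
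\[
\operatorname{tr}g\le\tau(\Delta-W/2).
\]

\smallskip\noindent\textbf{Step 3: the configuration.}
By the spectral theorem, $g(x,y)=\langle v(x),v(y)\rangle$ almost everywhere, for a map $v:[0,1]\to\ell^2$ with $\int v=0$ and $\int|v|^2=\operatorname{tr}g$. The set $\theta+\Z$ is closed. So any two vectors in the support of the law of $v$, equal or not, have inner product in $\theta+\Z$. Distinct vectors in the support are therefore at distance at least $1$. Hence the support consists of countably many atoms, and these form a $\theta$-configuration with cost $W$ and $c=\operatorname{tr}g$.

For the last assertion, choose a random point $x\in\varphi^{-1}(u)$ independently for each vertex $u$, and put $u$ in $V_i$ if $v(x)=v_i$. With probability $1-o(1)$ this partition is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}(ii)]
By \eqref{eq:convert}, the limit inferior equals $\Delta=\liminf a(\rho-\Phi)$, which we may assume is finite. Pass to a subsequence attaining it, and apply Proposition~\ref{prop:limit} to large extremal multigraphs. Every $|v_i|^2$ lies in $\theta+\Z$, so $c\ge\theta$ and $\Delta\ge\theta/\tau$. If $\theta<\frac12$, then Proposition~\ref{prop:krein} gives
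\begin{equation}\label{eq:amgm}
\frac W2+\frac c\tau\ge2\sqrt{\frac{W(c-\beta)}{2\tau}}+\frac\beta\tau\ge\sqrt{\frac{2\kappa}\tau}+\frac\beta\tau ,
\end{equation}
which is the second bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:exact}
Fix the Krein triple, and put
\[
c_0=d+\theta,\qquad W_0=\frac{d(d+1)}N,\qquad\psi_0=\frac{\psi(-d)}N,\qquad\pi=\theta-\psi_0 .
\]
Then $\gamma=a(1+1/a)^\pi$ and $2a\psi_0\to W_0$. Equation~\eqref{eq:krein} and the choice of $\tau$ say that $(c,W)=(c_0,W_0)$ is the unique pair with $(c-\beta)W\ge\kappa$ and $W>0$ that gives equality throughout \eqref{eq:amgm}.

Call a sequence of pairs $(a,s)$ \emph{critical} if $a\to\infty$, $N\mid s$ and $s/a\to\tau$. We always take $q$ as in the theorem. Along a critical sequence,
\[
a(\rho-\pi)\to W_0/2+c_0/\tau .
\]

\subsection{Stability}
\begin{lemma}\label{lem:stab}
Along a critical sequence, let $G$ be $(s,q)$-graphs on $n\ge as^4q$ vertices with $\E F(b)\ge\pi-o(1/a)$. Then there is a Krein-tight graph $\Gamma$ such that, along a subsequence, $V(G)$ has an equipartition $V_1,\dots,V_N$ with $b(uv)=B_{ij}$ for all but $o(n^2)$ pairs $u\in V_i$, $v\in V_j$. Moreover the average of $|b(uv)-B_{ij}|$ is $o(1)$.
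\end{lemma}

\begin{proof}
Proposition~\ref{prop:limit} gives a configuration with $W/2+c/\tau\le W_0/2+c_0/\tau$. So equality holds throughout \eqref{eq:amgm}, and $(c,W)=(c_0,W_0)$. By Proposition~\ref{prop:krein}, the configuration comes from a Krein-tight graph with parameters $(N,k,d)$. Moving $o(n)$ vertices turns the partition of Proposition~\ref{prop:limit} into an equipartition. The final assertion follows from the uniform integrability of $b$.
\end{proof}

Part (ii) of the theorem follows. Indeed, if it failed for every $\varepsilon$ and $a_0$, there would be a critical sequence with $\Phi\ge\pi-o(1/a)$. Lemma~\ref{lem:stab} would then produce a Krein-tight graph.

From now on we assume that Krein-tight graphs exist. Then $\Sigma(j)$ is an integer whenever $N\mid j$. By \eqref{eq:Sigma}, their blow-ups are $(s,q)$-graphs.

\subsection{How a vertex attaches to a blow-up}
For each of the finitely many Krein-tight graphs, fix a basis of integer vectors for the space $\{f:Bf=0,\ \sum_if_i=0\}$. Let $r>2c_0$ be an even integer greater than $2(d+1)$ times the absolute value of every entry of these vectors. Put $m=rN$ and $K=4N(2c_0+2)$.

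We say that $G$ is \emph{locally sparse} if $b(U)\le\Sigma(|U|)$ whenever $|U|\in\{m/2,m\}$. Given $\Gamma$, a set $U=U_1\cup\dots\cup U_N$ is \emph{ideal} if it induces a blow-up of $\Gamma$ whose parts $U_i$ have a common size $L\ge r$. A vertex $z\notin U$ \emph{fits $U$ with label $i$} if $b(zu)=B_{ij}$ for all $j$ and all $u\in U_j$.

\begin{lemma}\label{lem:link}
Let $a$ be large, let $G$ be locally sparse, let $U$ be ideal, and let $z\notin U$.
\begin{enumerate}[(a)]
\item If $z$ and $z'\neq z$ fit $U$ with labels $i$ and $i'$, then $b(zz')\le B_{ii'}$.
\item $b(z,U)\le\theta|U|+2c_0$.
\item Suppose $|U|\ge Ka$. Then $F(z,U)=\pi|U|$ if $z$ fits $U$, and $F(z,U)\le\pi|U|-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
An $m$-set with $r$ vertices in each $U_j$ has excess $\Sigma(m)$, and each of its vertices has excess $\theta m+d$ to the others. Replacing two of its vertices by $z$ and $z'$ proves (a).

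Let $b_j$ be the $r$th largest of the values $b(zu)$ with $u\in U_j$, and let $\bar b$ be the mean of the $b_j$. Take the $r$ vertices of largest excess to $z$ in each $U_j$, and let $S$ be their total excess to $z$. Replace the one of least excess by $z$. Local sparsity gives $(1-1/m)S\le\theta m+d$, so $S\le\theta m+2c_0$. Thus $\bar b\le S/m<\theta+1/N$. Since $N\bar b$ and $N\theta$ are integers, $\bar b\le\theta$. Hence $b(z,U)\le S+(|U|-m)\bar b$, which proves (b). In the same way, using $F(j)\le j$,
\begin{equation}\label{eq:link}
F(z,U)\le\theta m+2c_0+(|U|-m)\bar F,\qquad\text{where }\bar F=\frac1N\sum_jF(b_j).
\end{equation}

Suppose first that $\mathbf b=(b_j)$ is not a row of $B$. We claim that
\begin{equation}\label{eq:gap}
\bar F\le\pi-\frac1{4Na}.
\end{equation}
This is clear if $\bar b\le\theta-1/N$, so assume that $\bar b=\theta$. Let $f$ be $\pm(d+1)$ times one of our basis vectors, and let $y=\frac r2\one+f$. Then $1\le y_j<r$ and $By=\frac{\theta m}2\one$. Take the $y_j$ vertices of largest excess to $z$ in each $U_j$. They span excess $\Sigma(m/2)$, and each has excess $\theta m/2+d$ to the others. Choose $i$ with $b_i\le\theta$, and replace one of the chosen vertices of $U_i$ by $z$. Local sparsity gives $\mathbf b\cdot y-b_i\le\theta m/2+d$, so $\mathbf b\cdot f\le d+\theta$. As $\mathbf b\cdot f$ is a multiple of $d+1$, and both signs are allowed, $\mathbf b\cdot f=0$.

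So $\theta\one-\mathbf b$ is orthogonal to the kernel of $\theta J-B$. Lemma~\ref{lem:rows}(ii) gives $\sum_jb_j(b_j-1)\ge NW_0+1$. Truncating the $b_j$ to a large fixed interval preserves this inequality and does not increase any $\psi(b_j)$. Hence \eqref{eq:psi} gives $2a\sum_j\psi(b_j)\ge NW_0+1-o(1)$, uniformly in $\mathbf b$. This proves \eqref{eq:gap}. By \eqref{eq:link}, \eqref{eq:gap} and the choice of $K$,
\[
F(z,U)\le\pi|U|+m\psi_0+2c_0-\frac{|U|-m}{4Na}\le\pi|U|-1 .
\]

Now suppose that $\mathbf b$ is row $i$ of $B$. Take the $r-1$ vertices of largest excess to $z$ in $U_i$, and the $r$ such vertices in every other part. Their total excess to $z$ is at most $\theta m+d$ by local sparsity. This number equals $r\sum_jb_j-b_i$, so each chosen vertex of $U_j$ has excess exactly $b_j$ to $z$. Thus $b(zu)\le B_{ij}$ for all $u\in U_j$. Since $F(j)-F(j-1)\ge1$ for $j\le1$, part (c) follows.
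\end{proof}

\subsection{Stepping down}
Call an $n$-vertex multigraph \emph{heavy} if $F(z)\ge\pi(n-1)-1$ for every vertex $z$.

\begin{lemma}\label{lem:down}
Along a critical sequence, let $G$ be heavy $(s,q)$-graphs on $n\ge as^4q$ vertices. Then along a subsequence $G$ is locally sparse and, for some Krein-tight $\Gamma$, contains an ideal set of size between $Ka$ and $Ka+N$.
\end{lemma}

\begin{proof}
Take $\Gamma$ and $V_1,\dots,V_N$ from Lemma~\ref{lem:stab}. Let $\delta(u)=b(u,V)/n$. Since $G$ is heavy,
\[
\delta(u)\ge\theta-\psi_0+\frac1n\sum_v\psi(b(uv))-O(1/n).
\]
So there is a constant $C>0$ with $\delta(u)\ge\theta-C/s$ for all $u$. All but $o(n)$ vertices have excess $-d$ to at least $(1/N-o(1))n$ others. Hence there is a sequence $\eta\to0$ such that all but $\eta n$ vertices satisfy $\delta(u)\ge\theta-\eta/s$. Call these vertices \emph{good}, and let $\mathrm{bad}(U)$ count the other vertices of a set $U$.

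\smallskip\noindent\textbf{Local sparsity.}
When $N$ divides $|U|$, define the integer $\mathrm{sur}(U)=b(U)-\Sigma(|U|)$. A \emph{block} $Z$ consists of one vertex from each $V_i\setminus U$. For a uniformly random block, $\E b(Z)=\Sigma(N)+o(1)$. Also $\Sigma(j+N)=\Sigma(j)+\theta jN+\Sigma(N)$. So, uniformly for $|U|\le s$,
\begin{equation}\label{eq:step}
\E\,\mathrm{sur}(U\cup Z)-\mathrm{sur}(U)=N\sum_{u\in U}(\delta(u)-\theta)+o(1)\ge-\frac{NC\,\mathrm{bad}(U)}s-o(1).
\end{equation}

Suppose that some set of size $m/2$ or $m$ has $\mathrm{sur}\ge1$. We enlarge it block by block to an $s$-set with positive surplus, which contradicts the $(s,q)$-property. Put $\alpha=1/(2NC)$, and fix an integer $\Lambda\ge(C+2)/\alpha$.

While $\mathrm{bad}(U)\le\alpha s$, the expected change in $\mathrm{sur}(U)-\Lambda\,\mathrm{bad}(U)$ is at least $-\frac12-o(1)$. This quantity is an integer, so some block does not decrease it, and we add such a block. The surplus stays positive during this phase. So we are done unless $\mathrm{bad}(U)$ exceeds $\alpha s$ before $|U|$ reaches $s$. At that moment
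\[
\mathrm{sur}(U)\ge\Lambda(\alpha s-m)\ge(C+1)s .
\]
By \eqref{eq:step}, each of the at most $s/N$ remaining blocks can be chosen to lower the surplus by at most $NC+1$. The final surplus is again positive. Hence $G$ is locally sparse.

\smallskip\noindent\textbf{A large ideal set.}
Choosing $r$ random vertices from each $V_i$, we find an ideal set $U^0$ of good vertices such that, for each $i$, all but $o(n)$ vertices of $V_i$ fit $U^0$ with label $i$. Suppose that $U\supseteq U^0$ is an ideal set of good vertices with $U_i\subseteq V_i$ and $|U|<Ka$. Consider the integers $h(z)=b(z,U)-\theta|U|$ for $z\notin U$. Their average is at least $-\eta|U|/s-o(1)=-o(1)$.

Let $z\in V_i$ fit $U^0$ with label $i$. Lemma~\ref{lem:link}(a), applied to $U^0$, shows that $b(zu)\le B_{ij}$ for all $u\in U_j$. So $h(z)\le0$, and $h(z)\le-1$ unless $z$ fits $U$ with label $i$. The other $o(n)$ vertices have $h(z)\le2c_0$ by Lemma~\ref{lem:link}(b). It follows that all but $o(n)$ vertices of each $V_i$ fit $U$ with label $i$, uniformly in $U$. A random block therefore extends $U$ to a larger ideal set of good vertices with probability $1-o(1)$. We repeat this until $|U|\ge Ka$.
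\end{proof}

\subsection{The exact structure}
Say that $G$ is \emph{dominated} if, on the same vertex set, there is a blow-up of a Krein-tight graph in which every multiplicity is at least that in $G$.

\begin{lemma}\label{lem:dom}
Fix a large $a$, and fix $s$. Let $G$ be a heavy, locally sparse $(s,q)$-graph containing an ideal set $U$ with $Ka\le|U|\le Ka+N$. If $n$ is large enough in terms of $a$ and $s$, then $G$ is dominated.
\end{lemma}

\begin{proof}
Implied constants here depend on $a$ and $s$. Since $G$ is heavy, $\sum_{z\notin U}F(z,U)\ge\pi|U|n-O(1)$. By Lemma~\ref{lem:link}(c), all but $O(1)$ vertices fit $U$. Let $T_i$ be the set of those with label $i$, and let $y_i=|T_i|$.

Applying $F$ to each entry of $B$ gives the matrix $H=B-\psi(-d)I$. It has row sums $N\pi>0$ and is negative definite on $\one^\perp$, so it is invertible. For $u\in U_j$ we have $F(u)=(Hy)_j+O(1)$, and so $(Hy)_j\ge\pi n-O(1)$. The mean of the $(Hy)_j$ is $\pi n+O(1)$. Therefore $Hy=\pi n\one+O(1)$, and $y_i=n/N+O(1)$. By Lemma~\ref{lem:link}(a), $b(uv)\le B_{ij}$ for $u\in T_i$ and $v\in T_j$. Heaviness now shows that each vertex lies in only $O(1)$ such pairs where the inequality is strict.

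Let $z$ be any vertex of $G$. Form $U'$ by choosing $|U|/N$ random vertices from each $T_i$. With probability $1-O(1/n)$, the set $U'$ is ideal and avoids $z$. Moreover
\[
\E F(z,U')=\frac{|U'|}nF(z)+O(1/n)\ge\pi|U'|-O(1/n).
\]
By Lemma~\ref{lem:link}(c), $z$ fits $U'$ with probability $1-O(1/n)$. Since $U'$ has at least two vertices in each $T_j$, the excess from $z$ is constant on all but $O(1)$ vertices of $T_j$. Thus there is a single label $i(z)$ with which $z$ fits $U'$ with probability $1-O(1/n)$.

Any two vertices $z,z'$ therefore fit a common ideal set with labels $i(z)$ and $i(z')$. Lemma~\ref{lem:link}(a) gives $b(zz')\le B_{i(z)i(z')}$, so $G$ is dominated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
There are $\varepsilon$ and $a_0$ such that, for all $(a,s)$ as in the theorem, every sufficiently large heavy $(s,q)$-graph is dominated. Otherwise there would be a critical sequence in which each term has arbitrarily large counterexamples, contrary to Lemmas~\ref{lem:down} and~\ref{lem:dom}.

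Fix such $a$ and $s$. Let $f(j)$ be the maximum of $F(G)$ over $j$-vertex blow-ups of Krein-tight graphs. Adding a vertex to a uniformly random part shows that $f(j)\ge f(j-1)+\pi(j-1)$.

Let $G$ be extremal on $n$ vertices, so that $F(G)\ge f(n)$. While the current multigraph $G_j$, on $j$ vertices, is not heavy, delete a vertex $z$ with $F(z)<\pi(j-1)-1$. At every stage $F(G_j)\ge f(j)+n-j$. Since $F(G_j)-f(j)=O(j^2)$, the process stops with $j=\Omega(\sqrt n)$. For large $n$ the final $G_j$ is dominated, so $F(G_j)\le f(j)$ and $j=n$. Thus $G$ is dominated by a blow-up, which is itself an $(s,q)$-graph. By extremality $G$ equals this blow-up.

Finally, $H$ is negative definite on $\one^\perp$ and has constant row sums, so equal parts are asymptotically optimal. This gives $\Phi=\pi$, that is, $\exP(s,q)=\gamma$.
\end{proof}

\section{Large $s$: proof of Theorem~\ref{thm:asym}(i)}\label{sec:large}
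We first build matrices of almost any prescribed density whose entries are close to $0$ or $1$ in mean square. We then adjust the density to within $o(1/a)$.

A \emph{base} of order $M$ is a positive semidefinite $M\times M$ matrix $A$ with nonnegative integer entries, constant diagonal, and constant row sums $pM$. We call $p$ its \emph{density}. Its \emph{cost} $W(A)$ is the average of $A_{ij}(A_{ij}-1)$. A tensor product of bases is a base, and both $p$ and $p+W(A)$ are multiplicative. A graph as in Construction~\ref{con} gives the base $J-B$, of density $1-(k-d)/N$ and cost $d(d+1)/N$.

\begin{lemma}\label{lem:base}
Let $0<\varepsilon<\frac14$ and $0<p\le1$. There is an integer $M_0$ such that, for every large even $M_1$, there is a base of order $M_0M_1$ with density in $[p-1/M_1,p)$, cost $O(\varepsilon)$ and diagonal entries $O_{p,\varepsilon}(\sqrt{M_1})$. The constant in $O(\varepsilon)$ is absolute.
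\end{lemma}

\begin{proof}
Fix a power of two $R\ge1/\varepsilon$. Let $Q$ be a much larger power of two, and let $h=Q/R$. Denniston~\cite{Den} constructed a set $\mathcal K$ of $Qh-Q+h$ points of $\mathrm{PG}(2,Q)$ that meets every line in $0$ or $h$ points. Take the Cayley graph on $\mathbb F_Q^3$ generated by the nonzero vectors representing points of $\mathcal K$. (Graphs of this type are used for their small second eigenvalue in~\cite{RST}.) It has degree $(Q-1)|\mathcal K|$. Its other eigenvalues are $Q|\ell\cap\mathcal K|-|\mathcal K|\le Q-h$, where $\ell$ runs over the lines. So it gives a base with cost at most $1/Q$ and density
\[
1-\frac{h-1}Q\in\Bigl[1-\frac1R,\,1-\frac1{2R}\Bigr].
\]

Let $A_0$ be the highest tensor power of this base whose density $p_1$ is at least $p$, and let $M_0$ be its order. The exponent is at most $2R\log(1/p)$, so $A_0$ has cost at most $\varepsilon$ when $Q$ is large. Also $0\le1-p/p_1<\varepsilon$.

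Tikhomirov and Youssef~\cite{TY} proved the following, for an absolute constant $C$. If $M_1$ is large and even, and $M_1^{1/3}\le k\le M_1/2$, then a random $k$-regular graph on $M_1$ vertices has second eigenvalue at most $C\sqrt k$ with high probability. Take
\[
d=\bigl\lceil C\sqrt{2\varepsilon M_1}\bigr\rceil,\qquad k=d+\lfloor(1-p/p_1)M_1\rfloor+1 .
\]
For large $M_1$ we have $M_1^{1/3}\le k\le2\varepsilon M_1$. We obtain a base $A_1$ of cost $O(\varepsilon)$ and density in $[p/p_1-1/M_1,p/p_1)$. Then $A_0\otimes A_1$ is as required.
\end{proof}

The next lemma is a form of the recursive construction of F\"uredi and K\"undgen~\cite{FK}. We include the proof because we need the second moment bound.

\begin{lemma}\label{lem:FK}
For every positive rational $\eta$ there are a probability vector $\xi$ and a symmetric matrix $Y$ of nonnegative integers, each at most the numerator of $\eta$, such that:
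\begin{enumerate}[(i)]
\item $\sum\xi_\alpha\xi_{\alpha'}Y_{\alpha\alpha'}=\eta$ and $\sum\xi_\alpha\xi_{\alpha'}Y_{\alpha\alpha'}^2\le\eta^2+1$;
\item every $j$-vertex blow-up of $Y$ has total weight at least $\sum_{i=0}^{j-1}\lfloor\eta i\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta=1$ take $Y=(1)$. Every positive rational arises from $1$ by the maps $\eta\mapsto\eta+1$ and $\eta\mapsto\eta'=\eta/(1+\eta)$. For the first map, replace $Y$ by $Y+J$. For the second, replace $Y$ by the direct sum $Y\oplus(1)$ and $\xi$ by $(\xi,\eta)/(1+\eta)$. The bound on the entries and (i) follow by direct calculation, as does (ii) for the first map.

For (ii) and the second map, the total weight is at least the sum of the $j$ smallest terms in the union of the sequences $(\lfloor\eta i\rfloor)_{i\ge0}$ and $(i)_{i\ge0}$. The number of terms below a positive integer $h$ is $\lceil h/\eta\rceil+h=\lceil h/\eta'\rceil$. So this union, put in order, is $(\lfloor\eta'i\rfloor)_{i\ge0}$.
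\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}(i)]
Fix $\varepsilon\in(0,\frac14)$. For each $p\in(0,1]$ take a base from Lemma~\ref{lem:base}, and for $p=0$ take a zero matrix with $M_0=1$. Denote its order by $M=M_0M_1$, its density by $p_0$ and its diagonal entry by $D$. We choose $M_1\ge1/\varepsilon$ so large that
\begin{equation}\label{eq:small}
\frac{2D\eta+\eta^2+1}M\le\varepsilon\qquad\text{for all }0\le\eta\le2M_0+1 .
\end{equation}
The interval $[p_0,p_0+2M_0/M]$ is a neighbourhood of $p$ in $[0,\infty)$. By compactness, finitely many of these intervals cover $[0,1+\varepsilon']$ for some $\varepsilon'>0$. Let $C_\varepsilon$ be the largest value of $D+2M_0+3$ among the corresponding bases.

Now let $a$ and $s$ be large. For one of these bases $A$ we can write
\[
1-\rho+\frac{C_\varepsilon}s=p_0+\frac{\eta_0}M,\qquad 0\le\eta_0\le2M_0 .
\]
Let $\eta$ be the least multiple of $1/\lfloor a/(8M_0+4)\rfloor$ that exceeds $\eta_0$. Its numerator is at most $a/4$. The number $p'=p_0+\eta/M$ satisfies
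\begin{equation}\label{eq:p}
0<p'-\Bigl(1-\rho+\frac{C_\varepsilon}s\Bigr)=O\Bigl(\frac1{aM_1}\Bigr)=O(\varepsilon/a).
\end{equation}
Take $Y$ and $\xi$ from Lemma~\ref{lem:FK}, and define
\[
A^*_{(i,\alpha),(i',\alpha')}=A_{ii'}+1_{i=i'}\,Y_{\alpha\alpha'} .
\]
Its entries lie in $[0,a/2]$. Let $G$ be a large blow-up of $(a+1)J-A^*$ in which the label $(i,\alpha)$ has proportion $\xi_\alpha/M+o(1)$.

Consider an $s$-set with $y_i$ vertices whose label has first coordinate $i$. We have $y^{\mathsf T}Ay\ge p_0s^2$ and $\sum_iy_i^2\ge s^2/M$. By Lemma~\ref{lem:FK}(ii) and \eqref{eq:p}, the $A^*$-weight of this set is at least
\[
\frac{p_0s^2-Ds}2+\sum_i\Bigl(\eta\binom{y_i}2-y_i\Bigr)\ge\frac{p's^2-(D+\eta+2)s}2\ge(1-\rho)\binom s2 .
\]
Hence $G$ is an $(s,q)$-graph.

As the order of $G$ grows, $\E b$ tends to $1-p'$. By Lemma~\ref{lem:FK}(i) and \eqref{eq:small}, the limit of $\E[b(b-1)]$ is at most $W(A)+\varepsilon=O(\varepsilon)$. The error formula for linear interpolation gives $\psi(j)\le4j(j-1)/a$ for integers $j\in[-a/2,1]$. Therefore
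\[
\Phi\ge1-p'-O(\varepsilon/a)\ge\rho-C_\varepsilon/s-O(\varepsilon/a).
\]
Since $s/a\to\infty$ and $\varepsilon$ is arbitrary, $\rho-\Phi=o(1/a)$. The theorem follows from \eqref{eq:convert} and the Taylor expansion of $\Pi^*$.
\end{proof}

\section{Open problems}
Corollary~\ref{cor} indicates that an explicit formula for all $(s,q)$ is out of reach at present. The following questions seem more accessible.
\begin{itemize}
\item Our proof of Theorem~\ref{thm:main} uses compactness and gives no value for $a_0$. Can $a_0$ be taken polynomial in $N$? For which $s$, in terms of $a$, does a generalised quadrangle remain extremal?
\item Proposition~\ref{prop:krein} requires $\theta<\frac12$. What is the optimal relation between $c$ and $W$ for $\theta>\frac12$, and which structures attain it?
\item What is the true order of the error term in Theorem~\ref{thm:asym}(i) when $s\to\infty$ much faster than $a$?
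\end{itemize}

\begin{thebibliography}{99}
\bibitem{ADW} R. Abraham, J.-F. Delmas and J. Weibel, Probability-graphons: limits of large dense weighted graphs, arXiv:2312.15935.
\bibitem{Balla} I. Balla, Equiangular lines via matrix projection, arXiv:2110.15842.
\bibitem{BT} J. A. Bondy and Zs. Tuza, A weighted generalization of Tur\'an's theorem, \emph{J. Graph Theory} 25 (1997), 267--275.
\bibitem{BVM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.
\bibitem{CGS} P. J. Cameron, J.-M. Goethals and J. J. Seidel, Strongly regular graphs having strongly regular subconstituents, \emph{J. Algebra} 55 (1978), 257--280.
\bibitem{DFT} A. N. Day, V. Falgas-Ravry and A. Treglown, Extremal problems for multigraphs, \emph{J. Combin. Theory Ser. B} 154 (2022), 1--48.
\bibitem{Den} R. H. F. Denniston, Some maximal arcs in finite projective planes, \emph{J. Combin. Theory} 6 (1969), 317--319.
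\bibitem{Erdos} P. Erd\H os, Extremal problems in graph theory, in \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, 1964, 29--36.
\bibitem{FR} V. Falgas-Ravry, On an extremal problem for locally sparse multigraphs, arXiv:2101.03056.
\bibitem{FMSS} V. Falgas-Ravry, A. Mond, R. Sarkar and V. Souza, On problems in extremal multigraph theory, arXiv:2505.14281.
\bibitem{FK} Z. F\"uredi and A. K\"undgen, Tur\'an problems for integer-weighted graphs, \emph{J. Graph Theory} 40 (2002), 195--225.
\bibitem{Ihringer} F. Ihringer, Approximately strongly regular graphs, \emph{Discrete Math.} 346 (2023), 113299.
\bibitem{MT1} D. Mubayi and C. Terry, An extremal graph problem with a transcendental solution, \emph{Combin. Probab. Comput.} 28 (2019), 303--324.
\bibitem{MT2} D. Mubayi and C. Terry, Extremal theory of locally sparse multigraphs, arXiv:1608.08948.
\bibitem{PT} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles}, second edition, European Mathematical Society, 2009.
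\bibitem{RST} E. R\"aty, B. Sudakov and I. Tomon, Positive discrepancy, MaxCut, and eigenvalues of graphs, arXiv:2311.02070.
\bibitem{TY} K. Tikhomirov and P. Youssef, The spectral gap of dense random regular graphs, \emph{Ann. Probab.} 47 (2019), 362--419.
\bibitem{Waldron} S. Waldron, On the construction of equiangular frames from graphs, \emph{Linear Algebra Appl.} 431 (2009), 2228--2242.
\end{thebibliography}
\end{document}
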